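\documentclass[a4paper]{amsart}

\title[The Segal conjecture for Loday constructions]
{The Segal conjecture for Loday constructions \\ on complex and Real cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\THR}{THR}

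\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\tEP}{\widetilde{E}\mathcal{P}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\ctensor}{\mathbin{\widehat{\otimes}}}
\newcommand{\longto}{\longrightarrow}
\renewcommand{\:}{\colon}

\begin{document}

\begin{abstract}
For every finite $p$-group $G$ we determine the finite $G$-complexes over
which the Loday construction on $MU$ satisfies the Segal conjecture,
allowing twists by complex conjugation.  The circle gives the theorem of
Lun{\o}e-Nielsen and Rognes on $\THH(MU)$.  In the untwisted case the
conjecture holds exactly when each nontrivial subgroup admits an
equivariant map from the complex to a circle that it rotates nontrivially.
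The twisted case proves the conjecture for the Real topological Hochschild
homology of $MU_\R$ and all finite subgroups of $O(2)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite $p$-group $G$.  We say that a genuine
$G$-spectrum $Y$ \emph{satisfies the Segal conjecture} if
$\Gamma \: Y^H \to Y^{hH}$ is a $p$-adic equivalence for every subgroup
$H \subset G$.  Lun{\o}e-Nielsen and Rognes \cite{LR11} proved this for
$\THH(MU) = S^1 \otimes MU$, with $G$ a cyclic group of rotations.  We
determine which spaces and groups can take the place of the circle and its
rotations.  We also let the group act through complex conjugation.

A \emph{Real $G$-complex} is a $(G \times C_2)$-CW complex $X$.  We write
$x \mapsto \bar x$ for the action of $C_2$ and call it the involution.  In
Section~3 we associate to $X$ a genuine $G$-spectrum $\Lambda(X)$.  It is
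the Loday construction with one factor $MU$ for each pair $\{x, \bar x\}$
of distinct points, conjugated when $x$ and $\bar x$ are exchanged, and one
factor $MO$ for each point with $x = \bar x$.  For a free $G$-complex $Z$
we get the usual Loday construction $\Lambda(Z \times C_2) = Z \otimes MU$.
For $G \subset O(2)$ acting on $O(2)$ from the left, with right
multiplication by a reflection as involution, we get the Real topological
Hochschild homology $\Lambda(O(2)) = \THR(MU_\R)$ of Real cobordism.
Let $\mu_p \subset S^1 \subset \C$ be the group of $p$-th roots of unity.

\begin{thm} \label{thm:main}
Let $X$ be a finite Real $G$-complex, with free involution if $p$ is odd.
Then $\Lambda(X)$ satisfies the Segal conjecture if and only if the
following two conditions hold.
\begin{itemize}
\item[(a)] For each nontrivial subgroup $H \subset G$ there are a
nontrivial character $\chi \: H \to \mu_p$ and a map $f \: X \to S^1$ such
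that $f(hx) = \chi(h) f(x)$ for $h \in H$ and, if $p=2$, such that
$f(\bar x) = \overline{f(x)}$.
\item[(b)] For each $g \in G$ of order~$2$, the mod~$2$ homology of
$X_g = \{x \in X \mid gx = \bar x\}$ vanishes above degree~$2$.
\end{itemize}
\end{thm}

The hypothesis at odd primes only excludes cases where the underlying
spectrum is an $MO$-module, hence $p$-adically trivial.  Without
conjugation the criterion reads as follows.

\begin{cor} \label{cor:loday}
Let $Z$ be a finite free $G$-complex.  Then $Z \otimes MU$ satisfies the
Segal conjecture if and only if
$$
H^2(BH; \Z) \longto H^2(Z/H; \Z)
$$
has nonzero kernel for each nontrivial subgroup $H \subset G$.
\end{cor}

So the conjecture holds for free actions of arbitrary $p$-groups on finite
graphs, for free orientation-preserving actions on closed oriented
surfaces, and for finite $p$-subgroups of tori.  If $G \ne 1$ it fails for
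every simply connected $Z$.  In particular, the theorem of \cite{LR11}
becomes false when $S^1$ is replaced by $S^3$.  In the other direction, it
extends from the rotations of the circle to all its finite groups of
isometries.

\begin{cor} \label{cor:thr}
The spectrum $\THR(MU_\R)$ satisfies the Segal conjecture for every finite
$p$-subgroup of $O(2)$.  For an arbitrary finite subgroup
$D \subset O(2)$, the map
$$
\Gamma \: \THR(MU_\R)^D \longto \THR(MU_\R)^{hD}
$$
is completion at the augmentation ideal of the Burnside ring.  Both
statements also hold for the $2$-local spectrum $BP_\R$, with the
multiplication it has as the telescope of the structured Quillen idempotent
of \cite{QZ}.
\end{cor}

\subsection{Organization}
Section~2 states the two technical results, a Segal conjecture for
equivariant Thom spectra and an obstruction theorem.  Section~3 presents
$\Lambda(X)$ as a Thom spectrum.  After a calculation with Thom classes in
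Section~4, the first technical result is proved in Sections~5 and~6, and
the second in Section~7.  Section~8 deduces the statements above.

\subsection{History}
The closest earlier result is that of \cite{LR11}, which is the case
$X = S^1 \times C_2$ of Theorem~\ref{thm:main} together with its analogue
for $BP$.  The case $X = \emptyset$ is Carlsson's theorem \cite{Ca84}.  The
case $X = G = C_{2^n}$, with the element of order~$2$ as involution, is due
to Hu and Kriz \cite{HK} for $n=1$ and to Carrick \cite{Carr} in general.
The case $X = G \times C_2$ is an instance of the theorem of Bergsaker and
Rognes on smash powers \cite{BR}, from which Nikolaus \cite{Ni} has removed
the finite type hypothesis.  Keeping the circle and varying the ring,
Angelini-Knoll and Quigley \cite{AQ} treated Ravenel's spectra $X(n)$.
Angelini-Knoll, Kong and Quigley \cite{AKQ} proved a Real analogue of the
conjecture for certain Real truncated Brown--Peterson spectra.  Suspension
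spectra of function spaces were studied by Carlsson in \cite{Ca91}.

As in \cite{LR11}, we use the Singer construction and an inverse limit of
Adams spectral sequences.  The only case of the Segal conjecture that we
assume is the one for $p$-th smash powers, in its algebraic form
\cite{AGM}, \cite{LR12}.  The cosimplicial model in Section~5 is Anderson's
\cite{An}.  The obstruction in Section~7 comes from \cite{Ca84} and
\cite{CMP}, and we analyze it by Postnikov towers in the manner of
\cite{NS}.

\section{Strategy of proof}

Cohomology has $\F_p$-coefficients unless others are shown, and $\A$ is the
Steenrod algebra.  A spectrum has \emph{finite type} if it is bounded below
and its mod~$p$ homology is finite in each degree.  A $G$-spectrum has
finite type if all its geometric fixed point spectra do.  Let $\K = \R$ if
$p=2$ and $\K = \C$ if $p$ is odd.  A \emph{character} is a homomorphism
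to $\mu_p$, also viewed as a representation on $\K$.

A virtual real $G$-bundle $\xi$ on a $G$-space $E$ is \emph{reduced} if its
fiber at each point is zero in the representation ring of the isotropy
group.  We write $BO_G$ for the classifying $G$-space of reduced bundles,
$E^\xi$ for the Thom spectrum \cite[Ch.~X]{LMS}, and
$\xi_\K = \xi \otimes_\R \K$.  The geometric fixed points $\Phi^H(E^\xi)$
are the Thom spectrum of the fixed subbundle $\xi^H$ over $E^H$.  We write
$\xi \cong \xi'$ if two virtual bundles have the same class in the
equivariant $K$-theory of every finite subcomplex.

\begin{dfn}
A $G$-space $E$ is a \emph{Sullivan space} if, for each $H \subset G$, the
space $E^H$ has finitely many components, each nilpotent with finitely
generated homotopy groups, and the map
$(E^H)^\wedge_p \to (E^\wedge_p)^{hH}$ is an equivalence.
\end{dfn}

\begin{thm} \label{thm:thom}
Let $\xi$ be a reduced bundle over a Sullivan $G$-space $E$, orientable if
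$p$ is odd.  Suppose that each nontrivial subgroup $H \subset G$ has a
nontrivial character $\chi$ such that $\xi_\K \otimes \chi \cong \xi_\K$ as
$H$-bundles.  Then $E^\xi$ satisfies the Segal conjecture.
\end{thm}

For the Thom spectrum $\Lambda(X)$, multiplication by the function $f$ in
condition~(a) gives the isomorphism of bundles, and condition~(b) makes the
base a Sullivan space.

To prove Theorem~\ref{thm:thom} we first take $G = C_p$.  We do not compute
the continuous cohomology of the Tate construction.  Instead we show that
for $\xi = 0$ it is obtained from Singer constructions by extensions and
filtered colimits.  The condition on $\xi$ then lets us resolve the twisted
case by untwisted ones, using a bar construction.  For larger $G$ we take
fixed points for the kernel of $\chi$ and filter the result by
$C_p$-spectra to which the first case applies.

The main step in the converse is the following.

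\begin{thm} \label{thm:obstruction}
Let $X$ be as in Theorem~\ref{thm:main}, and suppose that $G \ne 1$ acts
freely.  If condition~{\rm(a)} fails for $H = G$, then $\Lambda(X)$ does
not satisfy the Segal conjecture.
\end{thm}

Here we use Euler classes to construct a finite $\Phi^G\Lambda(X)$-module
that annihilates all but one layer of the obstruction to the Segal
conjecture.

\section{Loday constructions}

Let $S$ be a finite Real $G$-set and $T$ a finite $G$-set.  Let $\cV(S,T)$
be the topological groupoid of complex $G$-vector bundles on $S \times T$
with a $G$-equivariant antilinear involution covering the involution of
$S$.  It is symmetric monoidal under direct sum.  It is contravariant in
$T$ by pullback and covariant in $S$ by summation over fibers, and these
operations commute.  Let $k(S)(T)$ be the $0$-connected cover of the
associated $K$-theory spectrum.

\begin{dfn}
Extend $S \mapsto k(S)(T)$ from orbits to Real $G$-complexes $X$ by
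homotopy colimits.  Let $E(X)$ be the $G$-space with fixed point diagram
$E(X)^H = \Omega^\infty k(X)(G/H)$.  The map $X \to *$ induces an
$E_\infty$ map $\xi(X) \: E(X) \to E(*) = BO_G$.  We define
$$
\Lambda(X) = E(X)^{\xi(X)} \,.
$$
This is a connective $E_\infty$ algebra in genuine $G$-spectra.
\end{dfn}

The construction commutes with restriction to subgroups.  For the trivial
group we write $k(X)$ for the only spectrum involved.  Thus $k(C_2) = bu$
and $k(*) = bo$ are the $0$-connected covers of $KU$ and $KO$.  If the
involution is free, then $E(X)$ is simply connected and $\xi(X)$ is
orientable.

Suppose that $G$ acts freely.  Equivariant bundles on a free $H$-set are
bundles on its quotient, so
\begin{equation} \label{eq:geometric}
E(X)^H \simeq E(X/H) \qquad\text{and}\qquad
\Phi^H \Lambda(X) \simeq \Lambda(X/H) \,,
\end{equation}
compatibly with the Weyl group.  For a character $\chi$ of $H$, let
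$\cL_\chi$ be the complex line bundle on $X/H$ whose sections are the
functions with $f(hx) = \chi(h)f(x)$.  For $p=2$ it is a Real line bundle.
Condition~(a) asks that $\cL_\chi$ be trivial for some $\chi \ne 1$, as a
Real bundle if $p=2$.  In the complexification of $\xi(X)$ over $E(X)^H$,
the multiplicity bundle of $\chi$ is obtained by tensoring with
$\cL_\chi^{-1}$ before pushing forward along $X/H \to *$.

\begin{remark}
The functor $\Lambda$ takes disjoint unions to smash products and preserves
geometric realizations.  It takes induction to norms, because Thom spectra
are compatible with norms \cite{HHK}, \cite{QZ}.  Its values on the three
types of orbits with free $G$-action are therefore $N_1^G MU$, $N_1^G MO$
and $N_{\langle g \rangle}^G MU_\R$, where $g$ has order~$2$.  So for a
free simplicial $G$-set it is the simplicial Loday construction.  For
$S^1 \times C_2$ and $O(2)$ it gives the subdivided cyclic and dihedral bar
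constructions, that is, $\THH(MU)$ and $\THR(MU_\R)$; see \cite{DMPR} for
the latter.

The choice of point-set model for the simplicial structure maps does not
affect our results.  Finite Real $G$-sets with free $G$-action satisfy (a)
and~(b), so each simplicial degree satisfies the Segal conjecture by
Theorem~\ref{thm:main}.  After $p$-completion the simplicial $G$-spectrum
is thus determined by its underlying simplicial spectrum with $G$-action.
\end{remark}

\begin{lemma} \label{lem:twist}
If $H$, $\chi$ and $f$ are as in condition~{\rm(a)}, then
$\xi(X)_\K \otimes \chi \cong \xi(X)_\K$ as $H$-bundles.
\end{lemma}

\begin{proof}
We may take $H = G$.  Let $u \: S \to X$ be an equivariant map from an
orbit, and let $\eta \in \cV(S,T)$.  The pushforward of $\eta$ to $T$ is
$\bigoplus_{s \in S} \eta_s$.  Multiplication by $f(u(s))$ on $\eta_s$ is
a $G$-isomorphism from its twist by $\chi$ to itself, and commutes with the
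involutions if $p=2$.  This isomorphism is additive in $\eta$, natural in
$\eta$, $T$ and $(S,u)$, and continuous in $u$.  The spectrum $k(X)(T)$ is
the homotopy coend of $\Map_{G \times C_2}(S,X)_+ \wedge k(S)(T)$ over the
orbits $S$.  Hence we get a homotopy between the classifying maps of the
two bundles.
\end{proof}

\begin{lemma} \label{lem:defect}
Let $G = C_p = \langle g \rangle$ act freely on a finite Real $G$-complex
$X$, and let $\Delta(X)$ be the cofiber of $k(X/G) \to k(X)^{hG}$.  If $p$
is odd, or $X_g$ is empty, then $\Delta(X) \simeq *$.  Otherwise, let $d$
be the top degree of the mod~$2$ homology of $X_g$.  Then the homotopy
groups of $\Delta(X)$ are finite $2$-groups, and the highest nonzero one is
in degree $d-3$.
\end{lemma}

\begin{proof}
The functor $\Delta$ is a homology theory on finite Real complexes with
free $G$-action.  It vanishes on the orbits $G \times C_2$ and
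$G \times *$, where $k$ is an induced spectrum.  There is one other orbit,
namely $S = G$ with $\bar x = gx$ when $p=2$.  For this orbit $\Delta(S)$
is the cofiber of $bo \to bu^{hC_2}$.  Since $KO \simeq KU^{hC_2}$, it is
also the fiber of
$$
\tau_{\le 0} KO \longto (\tau_{\le 0} KU)^{hC_2} \,.
$$
By the homotopy fixed point spectral sequence, the target has homotopy
groups $\Z$, $0$, $\Z/2$ in degrees $0$, $-1$, $-2$, and all its homotopy
groups are finitely generated.  The map is an isomorphism on $\pi_0$ and an
equivalence away from~$2$.  As $\pi_i KO = 0$ for $-3 \le i \le -1$, the
groups $\pi_j \Delta(S)$ are finite $2$-groups, vanish for $j > -3$, and
equal $\Z/2$ for $j = -3$.

The cell filtration gives a spectral sequence
$H_i(X_g/G; \pi_j \Delta(S)) \Longrightarrow \pi_{i+j} \Delta(X)$, where
the monodromy acts through $C_2$.  By the Gysin sequence, a finite complex
and a double cover of it have the same top degree of mod~$2$ homology.
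So the spectral sequence vanishes for $i > d$, and its nonzero corner term
$H_d(X_g/G; \Z/2)$ survives.
\end{proof}

\begin{cor} \label{cor:sullivan}
If $G$ acts freely on a finite Real $G$-complex $X$ and
condition~{\rm(b)} holds, then $E(X)$ is a Sullivan space.
\end{cor}

\begin{proof}
Each $E(X/H)$ is a connected infinite loop space with finitely generated
homotopy groups.  Let $K \subset H$ be normal of index~$p$.  If $p=2$, the
subspace of $X/K$ on which the generator of $H/K$ agrees with the
involution is $(\coprod_h X_h)/K$, where $h$ runs over the elements of
order~$2$ in $H \setminus K$.  By the Gysin sequence again, it has no
mod~$2$ homology above degree~$2$.  So for every $p$ the homotopy groups of
$\Delta(X/K)$ are finite and lie in negative degrees.  Completing and
applying $\Omega^\infty$ gives
$E(X/H)^\wedge_p \simeq (E(X/K)^\wedge_p)^{hH/K}$.  Now use induction on
the order of~$H$.
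\end{proof}

\section{Thom classes}

For a nontrivial $p$-group $W$, let $T_W = \Phi^W F(EW_+, H\F_p)$.  Its
coefficient ring $\tH_W$ is obtained from $H^*(BW)$ by inverting the Euler
class of the reduced complex regular representation.  This class vanishes
on all proper subgroups.  If $W$ is not elementary abelian it is therefore
nilpotent, by Quillen's theorem \cite{Qu}, and $T_W \simeq *$.

Let $V \ne 1$ be elementary abelian.  Then
$\tH_V = H^*(BV)[t_\chi^{-1} \mid \chi \ne 1]$, where the Euler class
$t_\chi$ is additive in~$\chi$.  For a bounded below graded vector space
$L$ of finite type, put
$(L \ctensor \tH_V)^n = \prod_j L^j \otimes \tH_V^{n-j}$.
Let $Y$ be a $V$-spectrum of finite type.  Applying $\Phi^V$ to maps from
$Y$ to suspensions of $F(EV_+, H\F_p)$ defines
$$
r \: H^*(Y_{hV}) \longto T_V^*(\Phi^V Y) = H^*(\Phi^V Y) \ctensor \tH_V \,.
$$
This homomorphism is natural, respects products, and is linear over
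$H^*(BV)$ and over $\A$, which acts on the target by the Cartan formula.
For a space it is restriction to the fixed points.

The multiplication $N_1^V H\F_p \to F(EV_+, H\F_p)$ induces an $E_\infty$
map $\phi \: H\F_p \to T_V$.  For $x \in H^*(Q)$ let
$\St(x) = \phi \circ x \in H^*(Q) \ctensor \tH_V$.  This is the stable
total Steenrod power.  It equals $x \otimes 1$ plus terms
$\theta(x) \otimes a$ with $\theta \in \A$ of positive degree.  By
naturality, $r$ takes the external power $x^{\otimes V}$ on $N_1^V Q$ to
$\St(x)$ times a unit of $\tH_V$.  The unit is $1$ if $x$ has degree zero.

For a virtual $\K$-bundle $\eta$ of rank zero, put
$c(\eta; z) = \sum_i c_i(\eta) z^{-i}$.  Here $c_i$ is the
Stiefel--Whitney class if $p=2$, and the mod~$p$ Chern class if $p$ is odd.
For a $\K$-line bundle $\ell$, the splitting principle gives
\begin{equation} \label{eq:shift}
c(\eta \otimes \ell; z) = c(\eta; z + c_1(\ell)) \,.
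\end{equation}
A reduced $V$-bundle $\nu$ with $\nu^V = 0$ over a trivial $V$-space has an
Euler class $e(\nu)$ with constant term~$1$.  Over a finite complex, write
$\nu$ as the difference of a bundle and its fiber representation, and
divide their Euler classes.  The class $e$ takes sums to products, and
$e(\eta \otimes \chi) = c(\eta; t_\chi)$ for $\chi \ne 1$.

\begin{lemma} \label{lem:thomclass}
Let $\xi$ be a reduced $V$-bundle over $E$, with $E^\xi$ of finite type and
with a Thom class $U \in H^0((E^\xi)_{hV})$.  Let $U'$ be the induced Thom
class of $\xi^V$, and put $\delta = \xi|_{E^V} - \R[V] \otimes \xi^V$.
Then
$$
r(U) = \St(U') \cdot e(\delta) \,.
$$
\end{lemma}

\begin{proof}
The Thom class of a bundle restricts on a subbundle to the Thom class of
that subbundle times the Euler class of its complement.  Hence
$r(U) = U' \cdot e(\xi|_{E^V} - \xi^V)$.  The same formula for the norm of
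the Thom spectrum of $\xi^V$ gives
$\St(U') = U' \cdot e(\R[V] \otimes \xi^V - \xi^V)$.
\end{proof}

\section{Singer triples}

In this section $G = C_p$.  Let $\lambda$ be a nontrivial character, and
write $t = t_\lambda$ and $\tH = \tH_G$.

\begin{dfn}
A \emph{triple} $(M,L,r)$ consists of an $\tH$-module $M$ with an
$\A$-action satisfying the Cartan formula, a bounded below $\A$-module $L$
of finite type, and a map $r \: M \to L \ctensor \tH$ that is linear over
$\A$ and $\tH$.  Projection to $\tH^{-1} \cong \F_p$ is $\A$-linear, so $r$
induces an $\A$-module map $\epsilon \: \Sigma M \to L$.  The triple is
\emph{admissible} if $\epsilon$ induces an isomorphism on
$\Tor^{\A}_{*,*}(\F_p, -)$.

The triple of a $G$-spectrum $Y$ of finite type has
$M = M(Y) = H^*(Y_{hG})[t^{-1}]$ and $L = H^*(\Phi^G Y)$.  We call $Y$
admissible if this triple is.
\end{dfn}

Triples form an abelian category, and a cofiber sequence gives a long exact
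sequence of triples.  Admissibility is preserved by extensions, and by
filtered colimits for which the colimit of the modules $L$ is bounded below
and of finite type.  By the hyperhomology spectral sequence, a triple with
a left resolution by admissible triples is admissible.

\begin{lemma} \label{lem:adams}
An admissible $G$-spectrum $Y$ satisfies the Segal conjecture.
\end{lemma}

\begin{proof}
The fiber of $\Gamma \: Y^G \to Y^{hG}$ is that of
$$
\Phi^G Y \longto Y^{tG} \simeq
\holim_n \Sigma (S^{-n\lambda} \wedge Y)_{hG} \,.
$$
The maps to the terms of the tower are the connecting maps of isotropy
separation.  By the Thom isomorphism, the colimit of the cohomology of the
tower is $\Sigma M(Y)$.  By naturality of the connecting map for maps to
$F(EG_+, H\F_p)$, the induced homomorphism to $H^*(\Phi^G Y)$ is
$\epsilon$, up to a nonzero scalar.

For a tower $\{Y_n\}$ of spectra of finite type there is a natural,
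strongly convergent spectral sequence from
$\Ext_{\A}(\colim_n H^*(Y_n), \F_p)$ to the homotopy of
$(\holim_n Y_n)^\wedge_p$; see \cite{CMP} and \cite[\S2]{LR12}.  Since
$\Ext_{\A}(-, \F_p)$ is dual to $\Tor^{\A}(\F_p, -)$, our map induces an
isomorphism of $E_2$-terms.
\end{proof}

Let $Q$ be a spectrum of finite type.  As an $H\F_p$-module with
$G$-action, $H\F_p \wedge Q^{\wedge p}$ is the sum of an induced module
and one suspension of $H\F_p$ for each element in a basis of $H_*(Q)$.
Hence $M(Q^{\wedge p})$ is free over $\tH$ on the powers $x^{\otimes p}$ of
a basis of $H^*(Q)$, and
\begin{equation} \label{eq:kunneth}
M(Y \wedge Q^{\wedge p}) \cong M(Y) \otimes_{\tH} M(Q^{\wedge p}) \,.
\end{equation}

The formula for $\St$ makes sense in any bounded below $\A$-module $L$ of
finite type.  Let $R(L) \subset L \ctensor \tH$ be the $\tH$-span of the
elements $\St(x)$.  Since $\St(x)$ has leading term $x$, we have
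$R(L) \cong L \otimes \tH$ naturally as an $\tH$-module.  So $R$ is exact
and commutes with suspension.  The map $r$ identifies $M(Q^{\wedge p})$
with $R(H^*(Q))$.  Every $L$ is a quotient of a free module of the form
$H^*(Q)$, so $R(L)$ is always an $\A$-submodule.  A \emph{Singer triple} is
one isomorphic to $(R(L), L, \text{inclusion})$.

\begin{lemma} \label{lem:thick}
Every $G$-spectrum in the thick subcategory generated by the
$Q^{\wedge p}$, with $Q$ of finite type, is admissible.
\end{lemma}

\begin{proof}
For $Y = Q^{\wedge p}$, the map $\epsilon$ is the evaluation map from the
Singer construction on $H^*(Q)$, by \cite[5.9, 5.12]{LR12}.  That map
induces an isomorphism on $\Tor$ by \cite[Thm.~1.3]{AGM}.  Applying $R$ to
a free resolution of $L$ shows that every Singer triple is admissible.

Call a triple \emph{filtered} if it has a finite filtration with Singer
quotients.  Filtered triples are admissible and closed under extensions.
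It suffices to prove that they are closed under kernels and cokernels.
A morphism between Singer triples is $R$ applied to a map of $\A$-modules,
because $r$ is injective.  Its kernel and cokernel are thus Singer triples.

Let $u \: A \to B$ be a morphism with $A$ Singer and $B$ filtered.  Choose
$B' \subset B$ of smaller length with $B/B'$ Singer, and let $A'$ be the
kernel of $A \to B/B'$, a Singer triple.  Then $\ker u = \ker(A' \to B')$,
and $\cok u$ is an extension of $\cok(A \to B/B')$ by $\cok(A' \to B')$.
Both are filtered, by induction on the length of~$B$.  If $A$ is only
filtered, let $A_0 \subset A$ be the first stage of its filtration.  By the
case just treated, $B/u(A_0)$ and $\ker(u|A_0)$ are filtered.  Induction on
the length of $A$, applied to $A/A_0 \to B/u(A_0)$, finishes the proof.
\end{proof}

A space is \emph{$p$-finite} if it has finitely many components, each with
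finitely many nontrivial homotopy groups, all finite $p$-groups.  Cochains
take homotopy pullbacks of $p$-finite spaces to derived tensor products.
This follows from Dwyer's convergence theorem for the Eilenberg--Moore
spectral sequence \cite{Dw}, as $p$-groups act nilpotently on
$\F_p$-vector spaces.

\begin{dfn}
A $G$-space $F$ whose suspension spectrum has finite type is
\emph{approximable} if it maps equivariantly to a tower of $p$-finite
spaces $F_n$ with $G$-action, in such a way that
$$
\colim_n H^*(F_n) \cong H^*(F) \qquad\text{and}\qquad
\colim_n H^*(F_n^{hG}) \cong H^*(F^G) \,.
$$
\end{dfn}

\begin{prop} \label{prop:approx}
If $F$ is approximable and $Q$ has finite type, then
$F_+ \wedge Q^{\wedge p}$ is admissible.
\end{prop}

\begin{proof}
By the Serre spectral sequence and~\eqref{eq:kunneth}, the triple in
question is the colimit of those for the $G$-spaces $\Map(EG, F_n)$.  We
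may therefore assume that $F$ is $p$-finite and that $F^G \simeq F^{hG}$.

Choose a finite free simplicial $G$-set $S_\bullet$ whose realization is
$m$-connected, where $F$ has no homotopy above degree~$m$.  Then
$F \to \Map(|S_\bullet|, F)$ is an equivalence of $G$-spaces.  The target
is the totalization of $\Map(S_\bullet, F)$, and $\Map(S_j, F)$ is the
$p$-th power of $F^{S_j/G}$ with the permutation action.  So the finite
limits
$$
Y_n = \Tot_n \Sigma^\infty_+ \Map(S_\bullet, F)
$$
and their smash products with $Q^{\wedge p}$ are admissible, by
Lemma~\ref{lem:thick}.

It remains to see that the triple of $\Sigma^\infty_+ F$ is the colimit of
those of the $Y_n$.  Homotopy orbits and geometric fixed points commute
with finite limits of spectra.  So we need the maps
\begin{align*}
|C^*(\Map(S_\bullet, F)_{hG})| &\longto C^*(\Map(|S_\bullet|, F)_{hG}) \\
|C^*(\Map(S_\bullet, F)^G)| &\longto C^*(\Map(|S_\bullet|, F)^G)
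\end{align*}
to be equivalences.  This holds for every finite free simplicial $G$-set.
Indeed, it holds for discrete ones.  All spaces that occur are $p$-finite,
so by Dwyer's theorem both sides take homotopy pushouts in $S_\bullet$ to
derived tensor products.  The claim follows by induction over cells.
\end{proof}

\section{Thom spectra}

We now prove Theorem~\ref{thm:thom}, keeping the notation of Section~5 for
the group $C_p$.

\begin{prop} \label{prop:cp}
Let $F$ be an approximable $C_p$-space, and let $\zeta$ be a reduced bundle
over $F$, orientable if $p$ is odd.  If
$\zeta_\K \otimes \lambda \cong \zeta_\K$, then $F^\zeta$ is admissible.
\end{prop}

\begin{proof}
Write $G = C_p$.  Let $B = BO$ if $p=2$ and $B = BSO$ if $p$ is odd, with
universal bundle $\gamma$ and Thom spectrum $MB$.  Then $H^*(B)$ is
polynomial on the classes $c_i = c_i(\gamma_\K)$, with $i$ even if $p$ is
odd.  For odd $p$ the bundle induced by $\zeta$ on $F_{hG}$ is orientable,
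by a transfer argument, and we fix an orientation.  In all cases its
characteristic classes define an $\A$-linear map of $\tH$-algebras
$$
\kappa \: \tH \otimes H^*(B) \longto M(F_+) \,.
$$
By~\eqref{eq:shift}, $\kappa$ vanishes on the ideal $I$ generated by the
coefficients of $c(\gamma_\K; z+t) - c(\gamma_\K; z)$.

Put $w = z^p - t^{p-1} z$.  Over any $\tH$-algebra, a power series in
$z^{-1}$ that is invariant under $z \mapsto z+t$ is a power series in
$w^{-1}$.  For if its leading term is $a z^{-n}$, then the coefficient of
$z^{-n-1}$ shows that $nta = 0$.  So $p$ divides $n$, and we can subtract
$a w^{-n/p}$ and continue.  For odd $p$, the series is even in $z$ exactly
when it is even in $w$.  Hence $(\tH \otimes H^*(B))/I$ is polynomial over
$\tH$ on classes $a_i$, indexed like the $c_i$, with
$c(\gamma_\K; z) = \sum_i a_i w^{-i}$.

The same discussion applies to the bundle $\gamma^{\times p}$ over $B^p$,
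whose Thom spectrum is $MB^{\wedge p}$.  It gives a map $\kappa_0$ to
$M(B^p_+) = R(H^*(B))$ that vanishes on $I$.  For a formal root $y$ of
$\gamma_\K$ we have $\St(y) = y - t^{1-p} y^p$, and therefore
$$
\prod_{j \in \F_p} \Bigl( 1 + \frac{y}{z + jt} \Bigr)
= 1 - \frac{t^{p-1} \St(y)}{w} \,.
$$
Thus $\kappa_0(a_i) = (-t^{p-1})^i \St(c_i)$.  Since $\St$ is
multiplicative, $\kappa_0$ is surjective with kernel $I$.  We obtain a
unique $\A$-linear algebra map
$$
\alpha \: M(B^p_+) \longto M(F_+)
\qquad\text{with}\qquad \alpha \kappa_0 = \kappa \,.
$$
Steenrod operations on Thom classes are given by characteristic classes.
So the Thom isomorphism is an isomorphism of $\A$-modules
\begin{equation} \label{eq:basechange}
M(F^\zeta) \cong M(F_+) \otimes_{M(B^p_+)} M(MB^{\wedge p}) \,.
\end{equation}

Over $F^G$, the hypothesis says that all characters have isomorphic
multiplicity bundles in $\zeta_\K$.  Hence
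$\zeta|_{F^G} \cong \R[G] \otimes \zeta^G$.  This is the pullback of
$\gamma^{\times p}$ from the diagonal along the map $u \: F^G \to B$ that
classifies $\zeta^G$.  It follows that $r\alpha = (u^* \otimes 1) r$.  By
Lemma~\ref{lem:thomclass}, the Thom classes of $\zeta$ and
$\gamma^{\times p}$ both satisfy $r(U) = \St(U')$.  Therefore $r$
carries~\eqref{eq:basechange} to the Thom isomorphism
$$
H^*(\Phi^G F^\zeta) \cong H^*(F^G) \otimes_{H^*(B)} H^*(MB) \,.
$$

Form the two-sided bar constructions for these two tensor products,
relative to $\tH$ and to $\F_p$ respectively.  In each case the right hand
factor is free of rank one over the middle algebra, so the bar construction
is a resolution.  Together they resolve the triple of $F^\zeta$.
By~\eqref{eq:kunneth}, the $n$-th term of this resolution is the triple of
$F_+ \wedge (B^n_+ \wedge MB)^{\wedge p}$.  That triple is admissible by
Proposition~\ref{prop:approx}.
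\end{proof}

\begin{lemma} \label{lem:orbits}
Let $W'$ be a normal subgroup of index $p$ in a $p$-group $W$, and let
$\cF$ be the family of subgroups of $W$ that meet $W'$ trivially.  If $Z$
is a Sullivan $W$-space, then the $C_p$-space $F = (E\cF \times Z)/W'$ is
approximable.
\end{lemma}

\begin{proof}
Let $P_n Z$ be the $n$-th Postnikov section of the $n$-th stage of the
Bousfield--Kan $\F_p$-tower, formed on each component.  This is a
functorial tower of $p$-finite spaces, with limit $Z^\wedge_p$ and with
$\colim_n H^*(P_n Z) = H^*(Z)$ \cite[Ch.~III]{BK}.  For $C \subset W$, the
map of towers $P_n(Z^C) \to (P_n Z)^{hC}$ is an equivalence on limits, by
hypothesis.  A map of towers of $p$-finite spaces with this property is a
pro-equivalence \cite[Thm.~E.3.1.6]{Lu}.  Hence
$\colim_n H^*((P_n Z)^{hC}) = H^*(Z^C)$.

The underlying space of $F$ is $Z_{hW'}$.  Put $F_n = (P_n Z)_{hW'}$.  Let
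$C$ run over the $W'$-conjugacy classes of complements to $W'$ in $W$, and
let $W'_C$ be the centralizer of $C$ in $W'$.  Then
$$
F^{C_p} \simeq \coprod_C (Z^C)_{hW'_C} \qquad\text{and}\qquad
F_n^{hC_p} \simeq \coprod_C \bigl( (P_n Z)^{hC} \bigr)_{hW'_C} \,.
$$
The second formula comes from the projection to the space
$\coprod_C BW'_C$ of sections of $BW \to BC_p$.  Both required isomorphisms
now follow from the Serre spectral sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thom}]
Let $Y = E^\xi$ and assume $G \ne 1$.  By induction the result holds for
all proper subgroups.  Choose $\chi$ as in the hypothesis for $H = G$, and
let $N$ be its kernel.  Since $Y^N \to Y^{hN}$ is a $p$-adic equivalence,
it suffices to prove the Segal conjecture for the $G/N$-spectrum $Y^N$.

List the $G$-conjugacy classes of subgroups of $N$ by increasing order.
Let $\cF_i$ be the family of $H \subset G$ such that $H \cap N$ belongs to
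one of the first $i$ classes.  The spectra $(E\cF_{i+} \wedge Y)^N$ form a
finite filtration of $Y^N$.  Let $K$ represent the $i$-th class.  The
cofiber of $E\cF_{i-1,+} \to E\cF_{i+}$ is induced from the based
$N_G(K)$-space whose $H$-fixed points are $S^0$ if $H \cap N = K$, and
contractible otherwise.

If $N_G(K) \subset N$, the $i$-th layer of $Y^N$ is induced from the
trivial subgroup of $G/N$, and satisfies the Segal conjecture.  Otherwise
put $W = N_G(K)/K$ and $W' = N_N(K)/K$, so that $W/W' = G/N$.  By the
Wirthm{\"u}ller isomorphism the layer is
$$
(E\cF_+ \wedge \Phi^K Y)^{W'} \,,
$$
with $\cF$ as in Lemma~\ref{lem:orbits}.  The group $W'$ acts freely on
$E\cF \times E^K$.  So $\xi^K$ descends to a reduced bundle $\zeta$ over
$F = (E\cF \times E^K)/W'$, and the Adams isomorphism \cite[II.7.1]{LMS}
identifies the layer with $F^\zeta$.

The $W$-space $E^K$ is a Sullivan space, so $F$ is approximable.  As $\chi$
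is trivial on $K$ and on $W'$, the relation
$\xi_\K \otimes \chi \cong \xi_\K$ passes to $\xi^K$ and then to $\zeta$.
For odd $p$, the complement of $\xi^K$ in $\xi|_{E^K}$ has a complex
structure and $W'$ has odd order, so $\zeta$ is orientable.
Proposition~\ref{prop:cp} and Lemma~\ref{lem:adams} show that the layer
satisfies the Segal conjecture.  Hence so does $Y^N$.
\end{proof}

\section{Obstructions}

Throughout this section $G$ and $X$ satisfy the hypotheses of
Theorem~\ref{thm:obstruction}.  Thus $\cL_\chi$ is nontrivial on $X/G$ for
every character $\chi \ne 1$ of $G$.  Write $Y = \Lambda(X)$ and
$\Phi = \Phi^G Y = \Lambda(X/G)$.

\subsection{Euler classes}
Let $V = G/K$ be a nontrivial elementary abelian quotient.  Let $\delta$ be
the bundle over $E(X/G)$ that Lemma~\ref{lem:thomclass} associates to the
$V$-bundle $\xi(X/K)$.  In the next lemma, let $B = BSO$ if $p=2$ and
$B = BSU$ if $p$ is odd.  Let $\gamma$ be its universal $\K$-bundle, so
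that $H^*(B) = \F_p[c_2, c_3, \dots]$.

\begin{lemma} \label{lem:test}
There are a power $q$ of $p$, a nonzero homomorphism $m$ from the character
group of $V$ to $\Z/q$, and maps $B \leftarrow E_0 \to E(X/G)$ with the
following properties.  The kernel of $H^*(B) \to H^*(E_0)$ is
$(c_i^q \mid i \ge 2)$, and over $E_0$ we have
$$
e(\delta) = \prod_{\chi \ne 1} c(\gamma; t_\chi)^{m(\chi)} \,.
$$
\end{lemma}

\begin{proof}
Fix a character $\chi_0 \ne 1$ of $V$.

Suppose first that $p$ is odd, and put $Z = X/G$.  We pull back along the
Real map $Z \times C_2 \to Z$, to
$E(Z \times C_2) = \Omega^\infty(Z_+ \wedge bu)$.  There $\delta$ is the
complex bundle $\sum_{\chi \ne 1} \delta_\chi \otimes \chi$, where
$\delta_\chi$ is given by pairing with $\cL_\chi^{-1} - 1$.  The integral
class $c_1(\cL_{\chi_0})$ has order~$p$.  By the universal coefficient
theorem it is nonzero on some $x \in H_2(Z; \Z/q)$, with $q$ a power
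of~$p$.  Let $T$ be the fiber of $q \: S^2 \to S^2$.  The map
$x \: T \to Z_+ \wedge H\Z$ lifts to $Z_+ \wedge ku$, since $T$ has
dimension~$2$.  Smashing with $bu = \Sigma^2 ku$ gives a map
$$
E_0 = \Omega^\infty(T \wedge bu) \longto E(Z \times C_2) \,.
$$
Here $E_0$ is the fiber of $q\gamma \: BSU \to BSU$.  The class
$\cL_\chi^{-1} - 1$ is the Bott class times a lift of
$\pm c_1(\cL_\chi)$ to $ku^2(Z)$, and $ku^2(T) = H^2(T; \Z) = \Z/q$.  So
$\delta_\chi$ pulls back to $m(\chi)\gamma$, where
$m(\chi) = \pm \langle c_1(\cL_\chi), x \rangle$ with a sign independent
of~$\chi$.

Now let $p=2$.  Real line bundles are classified by their first Chern
class in the second Borel cohomology group with coefficients in the sign
module $\Z(1)$ \cite{Ka}.  Hence $\cL_{\chi_0}$ stays nontrivial on
$Z = X/G \times S^3$, where $S^3$ has the antipodal involution.  The
involution on $Z$ is free.  The class $c_1(\cL_{\chi_0})$ has order~$2$,
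and is represented by a cocycle $b$ on the quotient of the integral
cellular chain complex $C_*(Z)$ by the elements $y + \bar y$.  By the
universal coefficient theorem there are a power $n$ of~$2$ and chains $x$,
$y$, $y'$ with
\begin{equation} \label{eq:chains}
\partial x = (y + \bar y) + n y' \qquad\text{and}\qquad
b(x) \not\equiv 0 \pmod n \,.
\end{equation}
We may assume that $\partial y' = 0$.  Indeed, $\partial y'$ is invariant,
so it equals $v + \bar v$ for some $0$-chain~$v$.  The class of $v$ in
$H_0(Z/C_2; \Z)$ is killed by $n$, hence zero.  So
$v + \bar v = \partial(y'' + \bar y'')$ for some $y''$, and we replace $y'$
by $y' - y'' - \bar y''$ and $y$ by $y + ny''$.

Let $\rho$ be the real regular representation of $C_2$.  Let $T$ be the
fiber of $n$ times the pinch map
$S^\rho \to S^\rho/S^1 = C_{2+} \wedge S^2$.  This $C_2$-spectrum has a
fixed $1$-cell, a free $1$-cell and a free $2$-cell.
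By~\eqref{eq:chains}, sending them to $y + \bar y$, $\pm y'$ and $x$ is an
equivariant chain map.  It defines a map $T \to Z_+ \wedge H\uZ$.  For
connective Real $K$-theory there is a cofiber sequence
$\Sigma^\rho k\R \to k\R \to H\uZ$ \cite{Du}.  Our map lifts to
$Z_+ \wedge k\R$, because $Z_+ \wedge \Sigma^{\rho+1} k\R$ is free and
$2$-connected.

The same cofiber sequence shows that the fixed points of $\Sigma^\rho k\R$
and $\Sigma^{2\rho} k\R$ are $bo$ and its $1$-connected cover.  Moreover
$k(Z) = (Z_+ \wedge bu)_{hC_2} = (Z_+ \wedge \Sigma^\rho k\R)^{C_2}$.  We
get a map
$$
E_0 = \Omega^\infty (T \wedge \Sigma^\rho k\R)^{C_2} \longto E(Z)
\longto E(X/G) \,.
$$
On fixed points the pinch map induces restriction to the underlying
spectrum, up to sign.  So $E_0$ is the fiber of
$n\gamma \otimes \C \: BSO \to BSU$.  Put $q = 2n$.  The pinch map induces
multiplication by $\pm2$ on cohomology in degree $\rho$, so
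$k\R^\rho(T) = H\uZ^\rho(T) = \Z/q$.  Let $m(\chi) \in \Z/q$ be the value
on $T$ of the $k\R$-theory Chern class whose Bott multiple is
$\cL_\chi^{-1} - 1$.  It can be computed in $H\uZ$, so it is additive in
$\chi$ and $m(\chi_0) = \pm 2b(x) \ne 0$.  As before, the multiplicity
bundle of $\chi$ in $\delta$ pulls back to $m(\chi)\gamma$.

In both cases $E_0 \to B$ is a principal $SU$-bundle with total mod~$p$
Chern class $(1 + c_2 + c_3 + \cdots)^q$.  The exterior generators of
$H^*(SU)$ therefore transgress either to zero or to the members of the
regular sequence $(c_i^q)$.  The Serre spectral sequence gives the stated
kernel.
\end{proof}

\begin{lemma} \label{lem:unit}
The coefficients of $e(\delta) - 1 \in H^*(E(X/G)) \ctensor \tH_V$
generate the unit ideal of $\tH_V$.
\end{lemma}

\begin{proof}
If not, some homomorphism from $\tH_V$ to a field kills them all.  The
$t_\chi$ with $\chi \ne 1$ have distinct nonzero images in that field,
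since they and their differences are units.  In Lemma~\ref{lem:test} write
$m = (q/p) v$, where $v$ is a nonzero homomorphism to $\Z/p$.  Over $E_0$,
the class $e(\delta)$ is then the $(q/p)$-th power of
$\prod_{\chi \ne 1} c(\gamma; t_\chi)^{v(\chi)}$.  In this product the
monomial $c_i$ has coefficient $\sum_{\chi \ne 1} v(\chi) t_\chi^{-i}$.  By
the Vandermonde determinant, this is nonzero in the field for some
$i \ge 2$.  As $q/p$ is a power of $p$, the monomial $c_i^{q/p}$ then has
nonzero coefficient in $e(\delta)$.  It does not lie in the ideal
$(c_j^q \mid j \ge 2)$, which is a contradiction.
\end{proof}

\subsection{A finite module}
For each proper normal subgroup $K \subset G$, with quotient $W$, there is
a unique $E_\infty$ map $\Lambda(X/K) \to F(EW_+, H\F_p)$.  It is a Thom
class, and it induces a ring map $\Phi \to T_W$.

\begin{prop} \label{prop:module}
There is a finite connective $\Phi$-module $C$ with $\pi_0 C = \F_p$ such
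that $C \wedge_\Phi T_W \simeq *$ for every nontrivial quotient $W$ of $G$.
\end{prop}

\begin{proof}
Only the elementary abelian quotients $V$ matter.  A point of $X$ gives a
map $G \times C_2 \to X$, and hence a ring map $MU \to \Phi$.  The map
$N_1^V MU \to F(EV_+, H\F_p)$ factors through $N_1^V H\F_p$.  So the
composite $MU \to \Phi \to T_V$ factors through $\phi \: H\F_p \to T_V$,
and we get a ring map
$$
\psi \: H\F_p \wedge_{MU} \Phi \longto T_V \,.
$$
Let $J \subset \tH_V$ be the ideal generated by the images of the homotopy
classes of positive degree.  The map $\Phi \to T_V$ is the class $r(U)$ of
Lemma~\ref{lem:thomclass}.  It is determined by the effect on homotopy of
its $\phi$-linear extension $H\F_p \wedge \Phi \to T_V$, which factors
through~$\psi$.  Explicitly, $r(U) = \sum_i \pm \St(x_i) \psi(x_i^*)$ for
dual bases $x_i$ of $H^*(\Phi)$ and $x_i^*$ of $H_*(\Phi)$.  Hence
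$r(U) \equiv \St(U')$ modulo~$J$, and so $e(\delta) \equiv 1$ modulo~$J$.
By Lemma~\ref{lem:unit}, $J$ is the unit ideal.

We can therefore choose $z_1, \dots, z_s \in \pi_*(H\F_p \wedge_{MU} \Phi)$
of positive degrees whose images generate the unit ideal in each $\tH_V$.
Let $d$ bound their degrees, and let $MU_d$ be the quotient of $MU$ by $p$
and the first $d$ polynomial generators of $\pi_* MU$.  This finite
$MU$-module has a unital product \cite[V.4.1]{EKMM}, and its map to $H\F_p$
is more than $d$-connected.  So each $z_i$ lifts to
$\pi_*(MU_d \wedge_{MU} \Phi)$.  Let $C_i$ be the cofiber of multiplication
by such a lift on $MU_d \wedge_{MU} \Phi$, and put
$C = C_1 \wedge_\Phi \dots \wedge_\Phi C_s$.  This is a finite connective
module with $\pi_0 C = \F_p$.

The homotopy of $MU_d \wedge_{MU} T_V$ is $A \otimes \tH_V$, where
$A = \pi_*(MU_d \wedge_{MU} H\F_p)$ is finite-dimensional and connected.
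With respect to the degree filtration of $A$, multiplication by the lift of
$z_i$ is triangular, with diagonal entries $\pm\psi(z_i)$.  So
$C \wedge_\Phi T_V$ becomes trivial when any one of the $\psi(z_i)$ is
inverted.  These elements generate the unit ideal, so $C \wedge_\Phi T_V$
is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $\tEP = S^{\infty\bar\rho}$, where $\bar\rho$ is the reduced complex
regular representation of $G$, and put $D_G(Z) = F(\tEP, Z)^G$.  This exact
functor takes $Y$-modules to modules over $\Phi = (\tEP \wedge Y)^G$.  It
vanishes on spectra induced from proper subgroups, and on those of the form
$F(EG_+, Z)$.  The Segal conjecture for $Y$ would thus imply
$D_G(Y)/p \simeq *$.

Filter $Y$ by families, adding one conjugacy class of subgroups $K$ at a
time.  If $K$ is not normal, the layer is induced and contributes nothing
to $D_G(Y)$.  The layer for $K = G$ contributes $\Phi$.  For a proper
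normal subgroup $K$, with quotient $W$, the contribution is
$$
D_W(EW_+ \wedge Z) \simeq \holim_n (S^{-n\bar\rho_W} \wedge Z)_{hW} \,,
\qquad Z = \Lambda(X/K) \,.
$$
The right hand side depends only on the spectrum $Z$ with its $W$-action.
As a functor of $Z$ it commutes with the limit of the Postnikov tower,
because each of its terms does.

The Postnikov layers of $Z/p$ are finite extensions of $H\F_p$-modules with
$W$-action, on which the ring $Z$ acts through its Thom class.  On such a
module the functor takes values in $T_W$-modules, and these are annihilated
by $C \wedge_\Phi (-)$.  As $C$ is finite, smashing with it commutes with
limits.  So $C \wedge_\Phi D_W(EW_+ \wedge Z)/p \simeq *$.  Only the layer
for $K = G$ remains, and
$$
C \wedge_\Phi D_G(Y)/p \simeq C/p \not\simeq * \,. \qedhere
$$
\end{proof}

\section{The Segal conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
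Assume (a) and~(b).  By~(a), no nontrivial subgroup of $G$ fixes a point.
Lemma~\ref{lem:twist} and Corollary~\ref{cor:sullivan} then verify the
hypotheses of Theorem~\ref{thm:thom}.

Conversely, assume that $\Lambda(X)$ satisfies the Segal conjecture.
Suppose that a subgroup $C_p$ fixes a point of $X$.  As a spectrum with
$C_p$-action, $\Lambda(X)$ is then an algebra over $MU$ with the trivial
action.  So the $p$-complete ring spectrum $\Lambda(X)^{tC_p}$ is
$2$-periodic.  It is nontrivial because it maps to $T_{C_p}$.  It cannot
then be the completion of the connective spectrum $\Phi^{C_p}\Lambda(X)$.
Hence $G$ acts freely, and Theorem~\ref{thm:obstruction}, applied to each
nontrivial subgroup, gives~(a).

To prove (b) we may take $G = \langle g \rangle$ of order~$2$.  By~(a)
there is a Real $G$-map $X \to S^1$, where $g$ acts on $S^1$ by $-1$.
Since $(S^1)_g = \{\pm i\}$, Lemma~\ref{lem:defect} shows that
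$E(S^1) \to \Map(EG, E(S^1))$ is a $G$-equivalence.  So $\xi(X)$ extends
over $E' = \Map(EG, E(X))$ to a bundle $\xi'$ pulled back from $E(S^1)$.
By Lemma~\ref{lem:defect}, the homotopy groups of $k(X)^{hG}$ are finitely
generated and its $\pi_0$ is a finite $2$-group.  Thus $E'$ is a Sullivan
space.  Lemma~\ref{lem:twist} and Theorem~\ref{thm:thom} show that
$(E')^{\xi'}$ satisfies the Segal conjecture.

The map $\Lambda(X) \to (E')^{\xi'}$ is an underlying equivalence.  As both
sides satisfy the Segal conjecture, it is a $2$-adic equivalence on fixed
points, and hence on geometric fixed points.  By the Thom isomorphism,
$$
\Omega^\infty k(X/G) \longto \Omega^\infty (k(X)^{hG})
$$
is a mod~$2$ homology equivalence.  It is therefore a $2$-adic equivalence
of connected infinite loop spaces.  The finite $2$-groups
$\pi_j \Delta(X)$ must then vanish for $j \ge 0$, and
Lemma~\ref{lem:defect} gives~(b).
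\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loday}]
For $X = Z \times C_2$ each $X_g$ is empty, and the function $f$ in~(a) can
be prescribed on one copy of $Z$.  The displayed homomorphism takes
$\chi \in \Hom(H, S^1) = H^2(BH; \Z)$ to the Chern class of the associated
line bundle on $Z/H$.  Its kernel is a finite $p$-group, so it is nonzero
exactly when it contains a character of order~$p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thr}]
Let $X = O(2)$.  Condition~(b) holds because $X$ has dimension~$1$.  For
odd $p$, every complex line bundle on the graph $X/H$ is trivial.  For
$p=2$, the involution has finitely many fixed points on $X/H$.  We can
choose a Real unit section of $\cL_\chi$ at those points and extend it over
the remaining cells, which are permuted freely.  So (a) holds, and
Theorem~\ref{thm:main} gives the first statement.

By \cite{QZ}, the Real Quillen idempotent is an $E_\rho$ self-map of
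$(MU_\R)_{(2)}$.  Hence $\THR(BP_\R)$ is the telescope of a self-map of
$\THR(MU_\R)_{(2)}$.  For each finite $2$-subgroup of $O(2)$, the fixed
points of the latter spectrum have finite mod~$2$ homotopy groups.  By
Fitting's lemma, the telescope is thus $2$-adically equivalent to the
homotopy limit of the iterates of the self-map.  The Segal conjecture is
preserved by homotopy limits, so it holds for $\THR(BP_\R)$ at $p=2$.  At
odd primes it holds trivially.

The passage to a general finite group $D$ is the reduction of May and
McClure \cite{MM}, which we recall.  Let $Y$ be either of the two spectra.
Let $K$ be the Koszul complex, formed from the sphere $D$-spectrum, on a
finite set of generators of the augmentation ideal.  Since $F(ED_+, Y)$ is
complete at that ideal, we must show that
$F(\widetilde{E}D \wedge K, Y)^D \simeq *$.  By Dress' description of the
prime ideals of the Burnside ring, $\Phi^H K$ is rationally trivial for
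$H \ne 1$, and $p$-locally trivial unless $H$ is a $p$-group.  So
$\widetilde{E}D \wedge K$ is built by colimits and desuspensions from the
spectra $D/P_+ \wedge \widetilde{E}D \wedge S/p$, where $p$ is a prime and
$P \subset D$ is a $p$-subgroup.  The spectrum of maps from each of these
to $Y$ is trivial, by the Segal conjecture for~$P$.
\end{proof}

\end{document}
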